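# A short proof of the $2^{O(k)}\Delta^2$ bound for integer programs with $k$ equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gribanov, Khayaleyev, Cherniavskii, Klimenko, Malyshev and Moiseev proved that a standard-form integer program with $k$ equations and largest $k\times k$ minor $\Delta$ can be solved in time $2^{O(k)}\Delta^2\log\Delta$ plus a polynomial. They also decide feasibility in time $2^{O(k)}\Delta$ times a polynomial. We give a short, self-contained proof with smaller constants. The algorithm repeatedly adds a set to itself and discards the points outside a ball. One elementary rounding lemma shows both that the sets stay small and that no optimum is lost.

## 1. Introduction

Let $A\in\mathbb Z^{k\times n}$ have rank $k$ and columns $a_1,\dots,a_n$, and let $b\in\mathbb Z^k$ and $c\in\mathbb Z^n$. We consider

$$\max\{c^\top x:\ Ax=b,\ x\in\mathbb Z^n_{\ge0}\}.\tag{IP}$$

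Write $\Delta$ for the largest absolute value of a $k\times k$ minor of $A$, and $L$ for the input length.

### Previous results

Papadimitriou [2] solved (IP) in pseudopolynomial time for fixed $k$. Eisenbrand and Weismantel [3] and Jansen and Rohwedder [4] gave faster algorithms in terms of the largest entry of $A$. Bounds in terms of $\Delta$ were obtained in [5] and [6]. The latter achieves $O(\log k)^{2k}\Delta^2/2^{\Omega(\sqrt{\log\Delta})}+2^{O(k)}\operatorname{poly}(L)$.

The best known dependence on $k$ is due to Gribanov et al. [1]. With $C=24e\sqrt{2\pi}\approx163.5$, their main theorem states that

- (IP) can be solved in $C^{2k+o(k)}\Delta^2\log\Delta+\operatorname{poly}(L)$ arithmetic operations;
- feasibility can be decided in $C^{k+o(k)}\Delta\operatorname{poly}(L)$ bit operations.

Their feasibility algorithm is randomized, and they derandomize it using [12].

The only other route to $2^{O(k)}$ that we know combines the conference version of [1] with the Komlós conjecture, recently proved by Guo, Fang and Lu (see [7] for an elementary proof). That route keeps the preconditioning machinery of [1] and needs a much harder discrepancy theorem.

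### What is new

We give a simpler proof of the theorem of [1], in the following stronger form.

**Theorem.**

**(a)** *A deterministic algorithm finds an optimal solution of (IP), or reports that (IP) is infeasible or unbounded, in $O(k^3\,25^{2k}\Delta^2\log\Delta)+\operatorname{poly}(L)$ arithmetic operations.*

**(b)** *Feasibility can be decided in $85^k\Delta\operatorname{poly}(L)$ bit operations, with error probability at most $2^{-L}$.*

**(c)** *Feasibility can be decided deterministically in $45^k\Delta\operatorname{poly}(L)$ bit operations.*

As in [1], arithmetic operations act on numbers of $\operatorname{poly}(k,\log n,\log\alpha)$ bits, where $\alpha$ bounds the absolute values of the input entries.

Parts (a) and (b) already imply the theorem of [1]. Besides Gaussian elimination, they use only two textbook algorithms: polynomial-time linear programming and fast multiplication of dense univariate polynomials. Part (c) uses the same result of [12] as the derandomization in [1].

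There are three main simplifications.

1. **The states are counted, never enumerated.** Each table is generated from the previous one, so we only need a bound on its size. This follows from the same rounding lemma that splits solutions. The regular preconditioners and enumeration algorithms of [1] become unnecessary.
2. **The norm comes from a single loop.** No convex program is solved or dualized.
3. **Solutions are split into exactly equal halves.** The tables therefore satisfy an exact recurrence.

| Step | Proof in [1] | This proof |
|---|---|---|
| Choosing a norm | Löwner ellipsoid, convex duality, ellipsoid method, rounded Cholesky factor | One loop (Lemma 1) |
| Bounding table sizes | Regular preconditioners, Hermite normal forms, covering by parallelepipeds | Lemma 2 and a volume comparison |
| Listing states | Lattice-point enumeration in parallelepipeds and ellipsoids | Not needed |
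| Splitting a solution | Two cited discrepancy bounds and a cited splitting lemma | Lemma 2 again |
| Number of levels | Cited proximity theorem | One paragraph (Lemma 5) |
| Feasibility | Cited sparse multivariate multiplication | Dense univariate multiplication |

### Sources of the ideas

The halving scheme and the proximity shift come from [4]. Measuring $\ell_2$-discrepancy in an ellipsoid whose volume is bounded by Cauchy–Binet comes from [1]. The loop in Lemma 1 is a fixed-step form of the Fedorov–Wynn iteration analysed by Khachiyan [8]. Lemma 2 is classical (compare [9]), as are the Voronoi argument in Lemma 3 and the pairing trick in Lemma 4. Lemma 5 is the argument of Cook, Gerards, Schrijver and Tardos [10]. Part (b) combines lattice sparsification (see [11]) with a decoding trick from sparse convolution (see [12]). We prove all of these in the form needed.

## 2. A norm whose balls contain few integer points

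Throughout, $\mu=\sqrt k/2$.

**Lemma 1 (norm).** *In polynomial time one can compute a rational positive definite matrix $Q$ and an integer $V$ with $\Delta\le V\le5^k\Delta$ such that, in the norm $\|u\|=(u^\top Q^{-1}u)^{1/2}$, every column of $A$ has norm at most $1$ and a ball of radius $\mu$ has volume at most $V$.*

*Proof.* Start with $Q=2BB^\top$, where $B$ consists of $k$ linearly independent columns of $A$. While some column $a$ has $a^\top Q^{-1}a>1$, update

$$Q\leftarrow\tfrac{k}{k+1}\,(Q+2aa^\top).$$

At all times $Q$ is positive definite and has the form $\sum_i\omega_ia_ia_i^\top$ with $\omega_i\ge0$ and $\sum_i\omega_i=2k$. By the Cauchy–Binet formula,

$$\det Q=\sum_{|J|=k}(\det A_J)^2\prod_{i\in J}\omega_i\ \le\ \Delta^2\,\frac{(\sum_i\omega_i)^k}{k!}\ \le\ (2e)^k\Delta^2.\tag{1}$$

Initially $\det Q\ge1$, and each update multiplies $\det Q$ by

$$(1+1/k)^{-k}\,(1+2a^\top Q^{-1}a)>3/e>1.1.$$

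So the loop stops after $t=O(k+\log\Delta)$ updates, and then all columns have norm at most $1$. The weights have common denominator $(k+1)^t$, so the loop takes polynomial time.

Put $V=\big\lceil\sqrt{(9/2)^k\det Q}\,\big\rceil$. By (1) and $9e<25$, we have $V\le5^k\Delta$. Hadamard's inequality for the columns of $Q^{-1/2}A$ gives $\Delta\le\sqrt{\det Q}\le V$.

The standard Euclidean ball of radius $\sqrt k$ has volume at most $\int_{\mathbb R^k}e^{(k-x^\top x)/2}\,dx=(2\pi e)^{k/2}$. So our ball of radius $\mu$ has volume at most $(\pi e/2)^{k/2}\sqrt{\det Q}$. This is at most $V$ because $\pi e<9$. ∎

From now on, balls and distances in $\mathbb R^k$ refer to this norm.

**Lemma 2 (rounding).** *Let $d_1,\dots,d_m\in\mathbb R^k$ have norm at most $1$, and let $\lambda\in[0,1]^m$. Then some $z\in\{0,1\}^m$ satisfies $\|\sum_i(z_i-\lambda_i)d_i\|\le\mu$.*

*Proof.* Let $\theta$ be a vertex of the polytope $\{\theta\in[0,1]^m:\sum_i\theta_id_i=\sum_i\lambda_id_i\}$. The vectors $d_i$ with $0<\theta_i<1$ are linearly independent, so there are at most $k$ of them. Choose $z_i\in\{0,1\}$ independently with mean $\theta_i$. Since the norm comes from an inner product,

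$$\mathbb E\,\Big\|\sum_i(z_i-\theta_i)d_i\Big\|^2=\sum_i\theta_i(1-\theta_i)\|d_i\|^2\le\frac k4=\mu^2.$$

Some outcome $z$ therefore has the required property. ∎

**Lemma 3 (counting).** *A ball of radius $r\mu$, with any centre, contains at most $(r+1)^kV$ points of $\mathbb Z^k$.*

*Proof.* Every point of $\mathbb R^k$ has the form $Ay$ with $y\in\mathbb R^n$. Lemma 2, applied to the columns of $A$ and the fractional parts of $y$, shows that $Ay$ is within distance $\mu$ of $\mathbb Z^k$. Hence each Voronoi cell of $\mathbb Z^k$, taken in our norm, lies within distance $\mu$ of its centre.

The cells are translates of one another and tile space, so each has volume $1$. The cells centred in the given ball lie in a ball of radius $(r+1)\mu$, whose volume is at most $(r+1)^kV$. ∎

## 3. The algorithm

### Doubling

Add a column $a_0=0$ of value $c_0=0$. Let $f_j(u)$ be the largest total value of a list of exactly $2^j$ columns, with repetitions allowed, whose sum is $u$. If there is no such list, put $f_j(u)=-\infty$. Equivalently,

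$$f_j(u)=\max\{c^\top x:\ Ax=u,\ x\in\mathbb Z^n_{\ge0},\ \|x\|_1\le2^j\}.$$

We want to compute $f_h(b')$, for a target $b'\in\mathbb Z^k$ and a height $h$ chosen below. For $0\le j\le h$ define

$$K_j=\{u\in\mathbb Z^k:\ \|u-2^{j-h}b'\|\le4\mu\},\qquad T_j=\{u\in K_j:\ f_j(u)>-\infty\}.$$

The set $T_0$ and its values are read off from the columns in polynomial time. The algorithm then applies the following recurrence $h$ times.

**Lemma 4 (recurrence).** *For $0\le j<h$,*

$$T_{j+1}=(T_j+T_j)\cap K_{j+1},$$

*and every $w\in T_{j+1}$ satisfies*

$$f_{j+1}(w)=\max\{f_j(u)+f_j(v):\ u,v\in T_j,\ u+v=w\}.$$

*Proof.* Concatenating two lists gives "$\supseteq$" and "$\ge$".

Conversely, take an optimal list for $w\in T_{j+1}$ and group it arbitrarily into $2^j$ pairs $(u_i,v_i)$. Apply Lemma 2 with $d_i=(u_i-v_i)/2$ and $\lambda_i=1/2$, and swap $u_i$ with $v_i$ whenever $z_i=0$. The sums $u=\sum_iu_i$ and $v=\sum_iv_i$ now satisfy $u+v=w$ and $\|u-v\|\le4\mu$. Therefore

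$$\|u-2^{j-h}b'\|\le\tfrac12\|w-2^{j+1-h}b'\|+\tfrac12\|u-v\|\le4\mu,$$

and likewise for $v$. So $u,v\in T_j$ and $f_{j+1}(w)\le f_j(u)+f_j(v)$. ∎

### Choosing the target and the height

Solve the linear relaxation of (IP). If it is infeasible, so is (IP). If it is unbounded, some $g\in\mathbb Z^n_{\ge0}$ has $Ag=0$ and $c^\top g>0$. Then (IP) is unbounded whenever it is feasible, and we replace $c$ by $0$ to decide feasibility. We also take $c=0$ in parts (b) and (c).

We may thus assume that we have an optimal vertex $y$ of the relaxation. If $y$ is integral, we are done. By Cramer's rule this always happens when $\Delta=1$, so assume $\Delta\ge2$.

**Lemma 5 (proximity).** *If (IP) is feasible, it has an optimal solution $x$ with $\|x-y\|_\infty\le n\Delta$.*

*Proof.* Take an optimal solution $x$ that minimizes $\|x-y\|_1$. Consider the pointed cone of all $g\in\ker A$ whose entries are each zero or of the same sign as the corresponding entry of $x-y$. Its extreme rays are spanned by kernel vectors of minimal support. By Cramer's rule these can be scaled to integer vectors with entries at most $\Delta$ in absolute value. By Carathéodory's theorem, $x-y=\sum_t\lambda_tg_t$ with at most $n$ such vectors $g_t$ and $\lambda_t\ge0$.

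Suppose some $\lambda_t\ge1$. Then $y+g_t$ and $x-g_t$ lie coordinatewise between $x$ and $y$, so both are feasible for the relaxation. Optimality of $y$ gives $c^\top g_t\le0$. Thus $x-g_t$ is an optimal integer solution closer to $y$, a contradiction. Hence all $\lambda_t<1$, and the bound follows. ∎

Set

$$s_i=\max\{0,\lceil y_i\rceil-nV\},\qquad b'=b-As,\qquad h=\lceil\log_2(2n^2V)\rceil.$$

Since $V\ge\Delta$, the solution $x$ of Lemma 5 satisfies $0\le x_i-s_i\le2nV$ for all $i$. So $x-s$ is a nonnegative integer solution for the target $b'$, with $\|x-s\|_1\le2^h$. Conversely, adding $s$ to any nonnegative integer solution for $b'$ gives a solution of (IP).

Therefore **(IP) is feasible if and only if $b'\in T_h$, and in that case its optimum is $c^\top s+f_h(b')$.**

## 4. Running time

The $i$th coordinate of a point of $K_j$ has absolute value at most $|b'_i|+4\mu\sqrt{Q_{ii}}$. Finite values of $f_j$ have absolute value at most $2^h\|c\|_\infty$. So all table entries, like the entries of $Q^{-1}$ and $b'$, have $\operatorname{poly}(k,\log n,\log\alpha)$ bits. Membership in $K_j$ is tested exactly in $O(k^2)$ operations, by comparing a squared norm with $4k$.

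### Proof of (a)

By Lemma 3, $|T_j|\le5^kV\le N$, where $N=25^k\Delta$. Store each $T_j$, with its values, as a lexicographically sorted list.

To compute level $j+1$, start with an empty list. For each $u\in T_j$, the list $(u+T_j)\cap K_{j+1}$ is already sorted, because translation preserves lexicographic order. Merge it into the current list, keeping for each point its best value and pointers to a pair attaining it. Both lists are subsets of $T_{j+1}$, so each $u$ costs $O(k^2N)$ operations.

All levels together cost $O(k^2N^2h)$, and $h=O(\log N+\log n)$. We have $N^2\log n\le N^2\log N+n^2\log n$, and $\log N=O(k\log\Delta)$ since $\Delta\ge2$. The total is therefore

$$O(k^3\,25^{2k}\Delta^2\log\Delta)+\operatorname{poly}(L).$$

To recover a solution, give $b'\in T_h$ multiplicity $1$. Working down the levels, add the multiplicity of each entry to those of its two stored summands. After $O(Nh)$ operations, the multiplicities at level $0$ say how often each column is used. Adding $s$ gives an optimal solution. ∎

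### Proof of (b)

Now only the sets $T_j$ are needed. Since $h\le\operatorname{poly}(L)$, it suffices to compute each sumset $T_j+T_j$ quickly.

Let $S$ be the set of integer points of norm at most $16\mu$. By Lemma 3, $|S|\le M$, where $M=17^kV$. Find a prime $p\in[4M,8M]$ by sieving. Choose $\xi\in\{0,\dots,p-1\}^k$ uniformly at random, and put

$$\psi(u)=\xi^\top u\bmod p.$$

No nonzero $d\in S$ lies in $p\mathbb Z^k$, since otherwise $d/p,2d/p,\dots,d$ would be $p>M$ points of $S$. So $\Pr[\psi(d)=0]=1/p$ for each nonzero $d\in S$. With probability at least $3/4$, the map $\psi$ vanishes at no such $d$. In that event $\psi$ is injective on every $T_j+T_j$, because these sets have diameter at most $16\mu$.

Given $T_j$, form the polynomials

$$F=\sum_{u\in T_j}X^{\psi(u)},\qquad G=\sum_{u\in T_j}u\,X^{\psi(u)},$$

where $G$ has vector coefficients. Compute $F^2$ and $FG$ modulo $X^p-1$. These are $k+1$ products of integer polynomials of degree less than $p$ with $\operatorname{poly}(L)$-bit coefficients. By the fast Fourier transform they take $p\cdot\operatorname{poly}(L)$ bit operations.

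Suppose $w\in T_j+T_j$ is the sum of exactly $m$ ordered pairs $(u,v)\in T_j^2$. By injectivity, the coefficient of $X^{\psi(w)}$ in $F^2$ is $m$. By the symmetry between $u$ and $v$, its coefficient in $2FG$ is $mw$. All coefficients outside $\psi(T_j+T_j)$ vanish. So dividing the coefficients of $2FG$ by the corresponding nonzero coefficients of $F^2$ lists $T_j+T_j$. Keeping the quotients that lie in $K_{j+1}$ gives $T_{j+1}$.

For every choice of $\xi$, at most $p\le8\cdot85^k\Delta$ points are kept per level, so the time bound always holds. The majority answer of $O(L)$ independent runs has error probability at most $2^{-L}$. ∎

### Proof of (c)

We use the following case of a theorem of Bringmann, Fischer and Nakos [12, Theorem 1]: given $Y\subseteq\{0,\dots,U\}$, the sumset $Y+Y$ can be computed deterministically in time $|Y+Y|\operatorname{polylog}U$.

Translate $T_j$ into $\{0,\dots,R\}^k$, where $\log R\le\operatorname{poly}(L)$, and read its points as integers in base $2R+1$. Adding two of them causes no carries, so we obtain $T_j+T_j$ in $|T_j+T_j|\operatorname{poly}(L)$ bit operations. This sumset lies in a ball of radius $8\mu$. By Lemma 3 it has at most $9^kV\le45^k\Delta$ points. Summing over the $h\le\operatorname{poly}(L)$ levels gives the bound. ∎

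## References

1. D. Gribanov, T. Khayaleyev, M. Cherniavskii, M. Klimenko, D. Malyshev, S. Moiseev. *Algorithms for standard-form ILP problems via Komlós' discrepancy setting (refined $2^{O(k)}$-analysis).* arXiv:2604.09806, 2026. Earlier version in ESA 2026.
2. C. H. Papadimitriou. *On the complexity of integer programming.* J. ACM 28 (1981).
3. F. Eisenbrand, R. Weismantel. *Proximity results and faster algorithms for integer programming using the Steinitz lemma.* ACM Trans. Algorithms 16 (2019).
4. K. Jansen, L. Rohwedder. *On integer programming, discrepancy, and convolution.* Math. Oper. Res. 48 (2023).
5. D. Gribanov, I. Shumilov, D. Malyshev, P. Pardalos. *On $\Delta$-modular integer linear problems in the canonical form and equivalent problems.* arXiv:2002.01307.
6. M. Cherniavskii, D. Gribanov, D. Malyshev, P. Pardalos. *Delta-modular ILP problems of bounded codimension, discrepancy, and convolution.* arXiv:2405.17001.
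7. S. R. Karingula, S. Lovett. *An elementary proof of the Komlós conjecture.* arXiv:2609.20979, 2026.
8. L. Khachiyan. *Rounding of polytopes in the real number model of computation.* Math. Oper. Res. 21 (1996).
9. I. Bárány, V. S. Grinberg. *On some combinatorial questions in finite-dimensional spaces.* Linear Algebra Appl. 41 (1981).
10. W. Cook, A. M. H. Gerards, A. Schrijver, É. Tardos. *Sensitivity theorems in integer linear programming.* Math. Programming 34 (1986).
11. D. Dadush, G. Kun. *Lattice sparsification and the approximate closest vector problem.* arXiv:1212.6781.
12. K. Bringmann, N. Fischer, V. Nakos. *Deterministic and Las Vegas algorithms for sparse nonnegative convolution.* SODA 2022; arXiv:2107.07625.
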